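\documentclass[12pt]{article}

\usepackage{amsmath,amssymb}

\newtheorem{prop}{Proposition}
\newtheorem{rema}{Remark}
\newtheorem{defi}{Definition}
\newtheorem{lemm}{Lemma}
\newtheorem{theo}{Theorem}

\newcommand{\bbox}{\nolinebreak\hfill$\blacksquare$\medbreak\par}
\newcommand{\inn}{\mathbin{\lrcorner}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cB}{{\cal B}}
\newcommand{\cG}{{\cal G}}
\newcommand{\cH}{{\cal H}}
\newcommand{\cJ}{{\cal J}}
\newcommand{\cM}{{\cal M}}
\newcommand{\cN}{{\cal N}}
\newcommand{\cO}{{\cal O}}
\newcommand{\cR}{{\cal R}}
\newcommand{\cS}{{\cal S}}
\newcommand{\cV}{{\cal V}}
\newcommand{\cX}{{\cal X}}
\newcommand{\cY}{{\cal Y}}
\newcommand{\cZ}{{\cal Z}}
\newcommand{\tr}{\operatorname{tr}}

\title{Finite dimensional Hamiltonian formalism without the Legendre condition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
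The pataplectic Hamiltonian formalism of H\'elein and Kouneiher, with its equations of motion in terms of
$\mathfrak{p}$-brackets, rests on a generalized Legendre condition. We remove this hypothesis. For $k$ fields on a
space-time of dimension $n$, with $nk\geq 16(n+k)$, every first order Lagrangian on every fibred manifold has a smooth
Hamiltonian, defined on an open set of momenta, whose Hamilton equations give exactly the solutions of the
Euler--Lagrange equations. The constant $16$ cannot be lowered below $3$. In all dimensions we solve the local problem
and characterize the fibred manifolds on which every Lagrangian has such a Hamiltonian. Finally, as soon as $n\geq 2$,
every first order Lagrangian becomes hyperregular after adding auxiliary fields and a divergence. We illustrate the
results with scalar fields, gauge fields and four-dimensional space-times.
\end{abstract}

\section{Introduction}

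In point mechanics the passage from a Lagrangian to a Hamiltonian requires that the momenta determine the velocities.
When they do not, the motion is in general confined to a proper subset of the phase space, and one has to turn to the
theory of constraints. The covariant field theory of De Donder and Weyl \cite{DeDonder,Weyl} meets the same difficulty,
and the electromagnetic, Yang--Mills and Dirac fields all suffer from it.

With several variables and several fields, however, there are many Legendre transforms. Following Lepage, Dedecker
\cite{Dedecker1,Dedecker2} gathered them into one correspondence between velocities and $n$-forms on the configuration
space, and noticed that a Lagrangian which is singular for one of them may be regular for another. In this setting
H\'elein and Kouneiher \cite{HK} derived Hamilton equations from a variational principle (their Theorem 1), and proved
the equation of motion ${\bf d}a=\{\cH\omega,a\}$ for observable forms $a$ of all degrees (their Theorems 2 and 3).
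These results assume a {\em generalized Legendre condition}: on some open set of momenta, the generating function of the
correspondence has a unique critical point, which depends smoothly on the data. The condition is not proved in general.
Even when it holds, it does not say that all solutions of the Euler--Lagrange equations come from that open set.

Later work on brackets \cite{HK2,dLIL} starts from a given Hamiltonian. On the existence of the Hamiltonian, the closest
results that we know are the following. H\'elein and Kouneiher \cite{HK1} keep a hypothesis on the correspondence, and
observe on examples that it is generically nondegenerate when the numbers of variables and of fields exceed two.
Krupkov\'a and Smetanov\'a \cite{KS} regularize affine and quadratic Lagrangians locally, and the Dirac and
electromagnetic fields globally on flat space. They also interpret this as the addition of a null Lagrangian. For recent
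work on the Dirac field see \cite{NM}, and for the regularization of singular mechanical systems by coisotropic
embeddings see \cite{dLILSS}. We are not aware of an existence theorem for arbitrary Lagrangians on arbitrary manifolds.

In this paper we prove such a theorem. Uniqueness of the critical point cannot be expected, since it fails on every open
set for three free scalar fields on $\R^3$ (Subsection \ref{s:scalar}). But the formalism needs only a smooth choice of
critical point on an open set, which we call a {\em branch}. We ask moreover that the branch be {\em complete}, that is,
that it cover all velocities. Our main result, Theorem \ref{t:main}, states that if the dimension $n$ of space-time and
the number $k$ of fields satisfy
$$nk\geq 16(n+k),$$
for instance if $n,k\geq 32$, then {\em every first order Lagrangian on every fibred manifold has a complete branch}.
The Hamilton equations, the bracket equations and the Euler--Lagrange equations are then globally equivalent, with no
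assumption of regularity, growth or topology. Some inequality of this kind is needed: the statement becomes false if $16$
is replaced by a number less than $3$ (Proposition \ref{p:obstruction}). We have not determined the best constant. If one
allows auxiliary fields, which vanish on every solution, then the only restriction left is $n\geq 2$: {\em every first
order Lagrangian is equivalent to a hyperregular one} (Theorem \ref{t:aux}).

In Section 2 we set up the formalism on a branch, and recover the equations of motion of \cite{HK} together with their
converse. In Section 3 we determine, for all $n$ and $k$, the velocities near which a branch exists. In Section 4 we
reduce the global problem to the existence of one nondegenerate tensor field, which we construct by general position.
This requires restricting the $2\times 2$ minors to subspaces of matrices. For a generic subspace of slightly less than
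half the dimension, it is known that the restrictions span all quadratic forms \cite{JLV,DWW}. We need subspaces of more
than half the dimension, and a bound on the codimension of the exceptions. Section 5 deals with auxiliary fields and
Section 6 with examples.

\section{The Hamiltonian formalism on a branch}

\subsection{Notations}

Manifolds are second countable, and maps are smooth unless otherwise stated. Let $\pi:\cN\longrightarrow\cX$ be a fibred
manifold, i.e.\ a surjective submersion, and let $\omega$ be a volume form on $\cX$. In \cite{HK} one has
$\cN=\cX\times\cY$. We set $n:=\dim\cX$, we denote by $k\geq 1$ the dimension of the fibres, and we let $N:=n+k$. We use
coordinates $q=(x^\alpha,y^i)$ such that $\omega=dx^1\wedge\dots\wedge dx^n$, and the vector bundles over $\cN$
$$T:=\pi^\star T\cX,\qquad V:=\ker d\pi,\qquad U:=T^\star\otimes V.$$
The bundle $\cJ\longrightarrow\cN$ of first jets is an affine bundle modelled on $U$, with fibre coordinates
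$v^i_\alpha$. A Lagrangian is a function $L$ on $\cJ$. Its Hessian $A(q,v):=\partial^2L/\partial v^2$ is a symmetric
bilinear form on $U_q$.

Let $\cM:=\Lambda^nT^\star\cN$, with its tautological $n$-form $\theta$ and the pataplectic form $\Omega:=d\theta$. A jet
$v\in\cJ_q$ is a linear right inverse of $d\pi_q$. For $p\in\cM_q$ we define $\langle p,v\rangle$ by
$v^\star p=\langle p,v\rangle\,\omega$. This identifies $\cM_q$ with the space of linear combinations of the minors of
all orders of the matrix $(v^i_\alpha)$, and $\omega$ with the constant $1$. Let
$$\cB^j:=\Lambda^jT\otimes\Lambda^jV^\star$$
be the bundle of polynomials on $U$ spanned by the $j\times j$ minors. Taylor expansion at any point of $\cJ_q$ gives an
isomorphism $\cM_q\simeq\bigoplus_{j\geq 0}\cB^j_q$.

We identify the elements of $\cB^2$ with their Hessians and call them {\em null forms}. They are the bilinear forms $B$
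on $U_q$ such that $B^{\alpha\beta}_{ij}=-B^{\beta\alpha}_{ij}=-B^{\alpha\beta}_{ji}$. Equivalently, they are the
symmetric forms such that $B(w,w)=0$ whenever $w$ has rank one. We shall use twice the following fact.

\medskip
\noindent $(*)$ {\em If a symmetric form $B$ has kernel $R$, and if a symmetric form $B'$ is nondegenerate on $R$, then
$B+\varepsilon B'$ is nondegenerate for all small $\varepsilon\neq 0$.}
\medskip

\noindent Indeed $\det(B+\varepsilon B')=\varepsilon^{\dim R}(c+O(\varepsilon))$ with $c\neq 0$. In a family where
$\dim R$ is constant, this expansion is locally uniform.

\subsection{Branches of the Legendre correspondence}

The Legendre correspondence is generated by $W(q,v,p):=\langle p,v\rangle-L(q,v)$.

\begin{defi}
A {\em branch} for $L$ is an open set $\cO\subset\cM$ together with a map $\cV:\cO\longrightarrow\cJ$ over $\cN$, both
invariant under the translations $p\longmapsto p+t\omega$, such that
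\begin{equation}\label{branch}
\frac{\partial W}{\partial v}(q,\cV(q,p),p)=0.
\end{equation}
Its Hamiltonian is $\cH(q,p):=W(q,\cV(q,p),p)$. The branch is {\em complete} if there is a map
$\sigma:\cJ\longrightarrow\cO$ such that $\cV\circ\sigma$ is the identity.
\end{defi}

Since $\cH(q,p+t\omega)=\cH(q,p)+t$, we may and shall assume that $\cH\circ\sigma=0$. If the generalized Legendre
condition of \cite{HK} holds on an open set $\cO$, then $\cO+\R\omega$ carries a branch.

Let $\overline\cM:=\cM/\R\omega$, and let $\cR\longrightarrow\cJ$ be the pull-back of $\bigoplus_{j\geq 2}\cB^j$. We
define $\Phi:\cR\longrightarrow\overline\cM$ by sending $(q,v;B,C,\dots)$ to the class of the $n$-form $p$ such that
$$\langle p,v+w\rangle=\frac{\partial L}{\partial v}(q,v)\,w+\frac12B(w,w)+C(w)+\cdots\qquad(w\in U_q).$$
Thus $\cR$ is identified with the set of triples $(q,v,[p])$ such that $\partial W/\partial v=0$, and $\Phi$ forgets $v$.
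A branch is the same thing as a right inverse of $\Phi$ on an open subset of $\overline\cM$. Let $\cR^{\rm reg}$ be the
open set on which $\partial^2W/\partial v^2=B-A$ is nondegenerate.

\begin{lemm}\label{l:branch}
{\bf a)} The map $\Phi$ is a local diffeomorphism on $\cR^{\rm reg}$, and every right inverse of $\Phi$ on an open set
takes its values in $\cR^{\rm reg}$. Hence $(q,v)$ is in the image of some branch if and only if $A(q,v)-B$ is
nondegenerate for some null form $B$.

\noindent{\bf b)} Let $\rho:\cJ\longrightarrow\cR^{\rm reg}$ be a section such that $\Phi\circ\rho$ is injective and
proper. Then $L$ has a complete branch, with $\sigma$ a lift of $\Phi\circ\rho$.
\end{lemm}
{\bf Proof} The first assertion is the implicit function theorem. The second follows by differentiating (\ref{branch})
with respect to the coefficients of the $1\times 1$ minors in $p$: this produces a right inverse of the matrix $B-A$.

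In case b), $\Phi\circ\rho$ is a homeomorphism onto a closed set $F$, and $\rho\circ(\Phi\circ\rho)^{-1}$ is a continuous
section over $F$ of the local homeomorphism $\cR^{\rm reg}\longrightarrow\overline\cM$. A section of a local
homeomorphism over a closed subset of a metrizable space extends continuously to a neighbourhood
\cite[Th\'eor\`eme II.3.3.1]{Godement}. The extension is smooth, because $\Phi$ is a local diffeomorphism, and it is the
required branch. \bbox

\subsection{Hamilton equations and $\mathfrak{p}$-brackets}

Fix a branch. We recall the brackets of \cite{HK}. An $(n-1)$-form $a$ on an open subset of $\cO$ belongs to
$\mathfrak{P}^{n-1}$ if $da=-\Xi(a)\inn\Omega$ for some vector field $\Xi(a)$. For $1\leq r\leq n$, an $(r-1)$-form $a$
belongs to $\mathfrak{P}^{r-1}$ if $dx^I\wedge a\in\mathfrak{P}^{n-1}$ for every increasing multi-index $I$ of length
$n-r$. We then set $\Xi_I:=\Xi(dx^I\wedge a)$.

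Let $\gamma=(u,p)$ be a section of $\cM$ over an open subset of $\cX$, with values in $\cO$. Let
$X_\alpha:=\partial\gamma/\partial x^\alpha$, and write $X_I$ for the exterior product of the $X_\alpha$, $\alpha\in I$.
Along $\gamma$ the $\mathfrak{p}$-bracket is the $r$-form
$$\{\cH\omega,a\}:=-\gamma^\star\sum_I(X_I\wedge\Xi_I)\inn(d\cH\wedge\omega),$$
and we write ${\bf d}a:=\gamma^\star da$. Apart from the implication (iv)$\Rightarrow$(iii), the following statement is
essentially that of Theorems 1--3 of \cite{HK}. We include a proof to show that a branch suffices.

\begin{theo}\label{t:dyn}
The following assertions are equivalent.
\begin{itemize}
\item[(i)] $u$ solves the Euler--Lagrange equations of $L$, and $\cV\circ\gamma=j^1u$.
\item[(ii)] $\gamma$ is a critical point of $\int\gamma^\star(\theta-\cH\omega)$ under compactly supported variations.
\item[(iii)] $\gamma$ solves the Hamilton equations $(X_1\wedge\dots\wedge X_n)\inn(\Omega-d\cH\wedge\omega)=0$.
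\item[(iv)] ${\bf d}a=\{\cH\omega,a\}$ for all $1\leq r\leq n$ and all $a\in\mathfrak{P}^{r-1}$.
\end{itemize}
If the branch is complete, every solution $u$ of the Euler--Lagrange equations lifts to the solution
$\gamma=\sigma\circ j^1u$, on which $\cH=0$.
\end{theo}
{\bf Proof} By (\ref{branch}), the derivative of $\cH$ in a fibre direction $\delta p$ is $\langle\delta p,\cV\rangle$.
So the first variation of the functional in (ii) with respect to $p$ is
$\int(\langle\delta p,j^1u\rangle-\langle\delta p,\cV\circ\gamma\rangle)\,\omega$. It vanishes for all $\delta p$ if and
only if $j^1u=\cV\circ\gamma$. Moreover
$$\gamma^\star(\theta-\cH\omega)-L(j^1u)\,\omega=\big(W(j^1u,p)-W(\cV\circ\gamma,p)\big)\,\omega,$$
and by (\ref{branch}) the right hand side vanishes to second order where $j^1u=\cV\circ\gamma$. At such a section the two
actions therefore have the same first variation. Every infinitesimal variation of $u$ lifts to one of $\gamma$, so (i)
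and (ii) are equivalent.

Let $\Psi:=\Omega-d\cH\wedge\omega$. The first variation along a field $\xi$ vertical over $\cX$ is
$\int\gamma^\star(\xi\inn\Psi)$, and $\gamma^\star(\xi\inn\Psi)$ is always zero when $\xi$ is tangent to $\gamma$. Hence
(ii) and (iii) are equivalent.

Let $I'$ be the complement of $I$. Since $dx^\alpha(X_\beta)=\delta^\alpha_\beta$, we have
$$da(X_{I'})=(dx^I\wedge da)(X_I,X_{I'})=-\Omega(X_I,\Xi_I,X_{I'}).$$
Only the term of index $I$ in the bracket survives on $X_{I'}$, so that
$$\big({\bf d}a-\{\cH\omega,a\}\big)(\partial/\partial x^{I'})=-\Psi(X_I,\Xi_I,X_{I'}).$$
Thus (iii) implies (iv). Conversely $\Omega$ has constant coefficients in the natural coordinates of $\cM$, so each
coordinate vector field is locally of the form $\Xi(a)$. The case $r=n$ of (iv) then gives (iii). The last statement
follows from (i). \bbox

\section{Local existence}

We call the pair $(n,k)$ {\em exceptional} if one of its entries is $1$, or if one is $2$ and the other is odd. The next
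lemma is equivalent to a known fact: outside these cases, the dual variety of the Grassmannian of $n$-planes in
$\mathbb{C}^{n+k}$ is a hypersurface \cite{Lascoux,KM}. We give an explicit proof because we shall use the forms again.

\begin{lemm}\label{l:null}
If $(n,k)$ is not exceptional, there is a nondegenerate null form on $\R^n\otimes\R^k$.
\end{lemm}
{\bf Proof} The property is symmetric in $n$ and $k$, and it is preserved by direct sums in either factor. For
$n=k\geq 2$ we take
\begin{equation}\label{trace}
B(w,w')=\tr w\,\tr w'-\tr(ww').
\end{equation}
It is nondegenerate because $w\longmapsto(\tr w)\,{\rm Id}-w$ is invertible.

For $n=3$ and $k=3,4,5$, let $SU(2)$ act orthogonally on $\R^3$ with spin $1$, and on $\R^k$ with spin
$j=1,\frac12,2$ respectively, where $\R^4=\mathbb{C}^2$. Let $\epsilon_a$ and $\tau_a$ be the corresponding skew
generators. The symmetric operator $-\sum_a\epsilon_a\otimes\tau_a$ defines a null form. On the component of total spin
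$J\in\{j+1,j,j-1\}$ it acts by $\frac12(J(J+1)-j(j+1)-2)$, which is $j$, $-1$ or $-j-1$. So it is invertible.

Direct sums now give the pairs $(2,\hbox{even})$, and $(4,5)$ is obtained from $(4,2)$ and $(4,3)$. We thus have all
pairs with entries in $\{3,4,5\}$, and every integer $\geq 3$ is a sum of such entries. \bbox

\begin{theo}\label{t:local}
Let $L$ be any Lagrangian, let $(q,v)\in\cJ$ and let $A=A(q,v)$. Then $(q,v)$ lies in the image of a branch
\begin{itemize}
\item always, if $(n,k)$ is not exceptional;
\item if and only if $A$ is nondegenerate, if $n=1$ or $k=1$;
\item if and only if the $2\times 2$ matrix $P^{\alpha\beta}(\eta):=\sum_{i,j}A^{\alpha\beta}_{ij}\eta^i\eta^j$ is
invertible for some $\eta\in\R^k$, if $n=2$ and $k$ is odd. The same holds for $k=2$ and $n$ odd, with the two kinds of
indices exchanged.
\end{itemize}
\end{theo}
{\bf Proof} We apply Lemma \ref{l:branch}a. In the first case we take for $B$ a large multiple of the form of Lemma
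\ref{l:null}. In the second case there are no nonzero null forms.

Let $n=2$ and let $k$ be odd. Writing $w=(w_1,w_2)$, the null forms are given by $B(w,w)=b(w_1,w_2)$, with $b$ a skew
form on $\R^k$. If $P(\eta)$ is invertible, choose $b$ with kernel $\R\eta$. Then $B$ has kernel $\R^2\otimes\eta$, on
which $A$ is nondegenerate, and $(*)$ applies.

Suppose now that $\det P$ vanishes identically. By unique factorization, $P^{\alpha\beta}=hg^\alpha g^\beta$, where
either $h$ is a quadratic form and the $g^\alpha$ are constants, or $h$ is a constant and the $g^\alpha$ are linear
forms. Accordingly set
$$A'(w,w):=h(g^1w_1+g^2w_2)\qquad\hbox{or}\qquad A'(w,w):=h\cdot\big(g^1(w_1)+g^2(w_2)\big)^2.$$
Then $A-A'$ vanishes on matrices of rank one, so it is a null form. Hence for any null form $B$ we have $A-B=A'+B'$ with
$B'$ null. Since $k$ is odd, the kernel of $B'$ contains $\R^2\otimes\eta$ for some $\eta\neq 0$. A vector
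$\xi\otimes\eta$ lies in the kernel of $A'$ as soon as $\xi$ satisfies one linear equation, namely
$\sum\xi_\alpha g^\alpha=0$ or $\sum\xi_\alpha g^\alpha(\eta)=0$. So $A-B$ is degenerate. \bbox

\begin{rema}
Proposition 1 of \cite{KS} asserts that affine and quadratic Lagrangians are locally regularizable whenever $k\geq 2$.
The exceptional pairs have to be treated separately there: the invertible matrix used in its proof does not exist for
$L=0$, $n=2$, $k=3$.
\end{rema}

\section{Global existence}

We shall use the following consequence of Thom's transversality theorem \cite{GG}.

\medskip
\noindent{\bf General position} {\em In a fibre bundle over $\cN$, any section can be approximated by sections which
avoid a given countable union of submanifolds of codimension greater than $N$.}
\medskip

\noindent We choose metrics on all vector bundles. We also fix a section of $\cJ\longrightarrow\cN$, and use it to
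identify $\cJ$ with $U$.

\subsection{Reduction to a topological problem}

\begin{theo}\label{t:all}
For any $n$ and $k$, the following assertions are equivalent.
\begin{itemize}
\item[(i)] Every Lagrangian on $\cN$ has a complete branch.
\item[(ii)] The Lagrangian $L=0$ has a complete branch.
\item[(iii)] The bundle $\cB^2\longrightarrow\cN$ has an everywhere nondegenerate section $B_0$.
\end{itemize}
\end{theo}
{\bf Proof} Clearly (i) implies (ii). If (ii) holds, the Hessian of $\langle\sigma(q,0),\cdot\rangle$ at $v=0$ is
nondegenerate by Lemma \ref{l:branch}a. This gives (iii).

Assume (iii) and let $L$ be arbitrary. Choose a function $t$ on $\cJ$ such that
\begin{equation}\label{large}
t(q,v)>|v|+\|B_0(q)^{-1}\|\max_{|w|\leq|v|}\|A(q,w)\|.
\end{equation}
The section $\rho:=(tB_0,0,\dots,0)$ takes its values in $\cR^{\rm reg}$. The point $\Phi\circ\rho(q,v)$ is the class of
the polynomial
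$$w\longmapsto\frac{t(q,v)}{2}B_0(w,w)+\Big(\frac{\partial L}{\partial v}(q,v)-t(q,v)B_0v\Big)w.$$
Its quadratic part determines $t(q,v)>|v|$, so $\Phi\circ\rho$ is proper. Suppose that
$\Phi\circ\rho(q,v)=\Phi\circ\rho(q,v')$, with $|v'|\leq|v|$. The quadratic parts give $t(q,v)=t(q,v')$, and then the
linear parts give
$$t(q,v)\,B_0(v-v')=\frac{\partial L}{\partial v}(q,v)-\frac{\partial L}{\partial v}(q,v').$$
By (\ref{large}) and the mean value inequality, $v=v'$. We conclude by Lemma \ref{l:branch}b. \bbox

There is a similar criterion for a single Lagrangian. In particular it gives a single valued Hamiltonian to any regular
Lagrangian, however far its De Donder--Weyl transform is from being injective.

\begin{theo}\label{t:one}
Assume that $n,k\geq 3$ and that $\cB^3$ has a nowhere vanishing section $C_0$. (The latter is automatic if
$n+k\geq 8$.) Then $L$ has a complete branch if and only if there is a continuous map $B:\cJ\longrightarrow\cB^2$ over
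$\cN$ such that $A-B$ is everywhere nondegenerate.
\end{theo}
{\bf Proof} If $n,k\geq 3$ and $n+k\geq 8$, the rank of $\cB^3$ is $\binom n3\binom k3\geq\frac23nk>N$, so $C_0$ exists
by general position. The condition on $B$ is necessary by Lemma \ref{l:branch}a.

Conversely, we may assume that $B$ is smooth. Let $\rho:=(B,tC_0,0,\dots,0)$, with $t(q,v)>|v|$. This is a section of
$\cR^{\rm reg}$. The cubic part of $\Phi\circ\rho$ is $tC_0$, so $\Phi\circ\rho$ is proper. It remains to achieve
injectivity.

{\em First case: $n=k=3$.} Here $C_0$ is a nonzero multiple of the determinant, so its Hessian $C_0''(w)$ is an injective
linear function of $w$. We choose $t$ so large that for all $w\neq 0$
$$t(q,v)\,|C_0''(w)|>|w|\max_{|v'|\leq|v|}\Big\|\frac{\partial B}{\partial v}(q,v')\Big\|.$$
Suppose that $\Phi\circ\rho(q,v)=\Phi\circ\rho(q,v')$, with $|v'|\leq|v|$. The cubic parts give $t(q,v)=t(q,v')$, and the
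Hessians at $v$ give $B(q,v)-B(q,v')=t(q,v)\,C_0''(v-v')$. Hence $v=v'$.

{\em Second case: $n+k\geq 7$.} By Lemma \ref{l:branch}a, the pairs of points of $\cR^{\rm reg}$ with the same image
under $\Phi$ form a submanifold $Z$ of codimension $N+\binom Nn-1$. We have
$$\binom Nn-1\geq nk+\binom n2\binom k2+\binom n3\binom k3\geq\frac{17}{6}\,nk>2nk+N,$$
so this codimension exceeds $2(N+nk)=\dim(\cJ\times\cJ)$. By the multijet transversality theorem
\cite[Theorem II.4.13]{GG}, we can approximate $\rho$ in the Whitney topology by a section $\rho'$ such that
$\rho'\times\rho'$ is transverse to $Z$ away from the diagonal of $\cJ\times\cJ$. It then misses $Z$ there, so
$\Phi\circ\rho'$ is injective. If the approximation is close enough, $\rho'$ takes its values in $\cR^{\rm reg}$ and
$\Phi\circ\rho'$ is proper.

In both cases Lemma \ref{l:branch}b applies. \bbox

\subsection{Restriction of null forms to subspaces}

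The degenerate null forms make up a hypersurface, so general position does not directly give the section $B_0$ of
Theorem \ref{t:all}. We shall first look for a null form of constant rank, which vanishes on a subspace of more than half
the dimension. This turns out to fail only in high codimension.

In this subsection $U=\R^n\otimes\R^k$, with basis $e_{\alpha i}$, and $\cB$ is the space of null forms on $U$. All the
sets considered are semialgebraic, and their dimensions are understood in that sense \cite{BCR}. We set $D:=nk$ and
assume that $D\geq 16N$. Since $N^2\geq 4D$, this forces $N\geq 64$. Let
$$m:=\Big\lfloor\frac{D-N}{2}\Big\rfloor,\qquad\kappa:=D-m,\qquad
n':=\Big\lfloor n-\frac{9N}{4k}\Big\rfloor,\qquad k':=\Big\lfloor k-\frac{9N}{4n}\Big\rfloor.$$
We have $n'-1>n-2-\frac{9N}{4k}>0$, and similarly for $k'$. Hence $(n'-1)(k'-1)\geq D-\frac{13}{2}N+4$. On the other hand
$\kappa+N\leq\frac12(D+3N+1)$. Therefore
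\begin{equation}\label{numbers}
\kappa-m\geq N,\qquad(n'-1)(k'-1)\geq\kappa+N,
\end{equation}
\begin{equation}\label{corners}
\min\Big\{D,\ k(n-n'),\ n(k-k'),\ \frac{n'k'}{2}\Big\}\geq\frac{9N}{4}.
\end{equation}

The annihilator $\cS\subset S^2U$ of $\cB$ has the basis
\begin{equation}\label{basis}
e_{\alpha i}e_{\beta j}+e_{\alpha j}e_{\beta i},\qquad\alpha\leq\beta,\quad i\leq j.
\end{equation}
The image of $S\in S^2U$ is the smallest subspace $I\subset U$ such that $S\in S^2I$. For subspaces $I$ and $I'$ of $U$
we write $I\cdot I'\subset S^2U$ for the span of the products.

We say that a subspace $I\subset U$ {\em fits in $a\times b$} if there are linear maps $f:\R^n\longrightarrow\R^a$ and
$g:\R^k\longrightarrow\R^b$ such that $f\otimes g$ is injective on $I$. This condition is open, it is inherited by
subspaces, and it is invariant under $G:=GL_n\times GL_k$.

\begin{lemm}\label{l:rank}
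For $s\geq 1$, let $\Sigma_s$ be the set of all $S\in\cS$ whose image has dimension $s$ and fits in $n'\times k'$. Then
$\dim\Sigma_s\leq s(m-1)-N$ whenever $\Sigma_s$ is not empty.
\end{lemm}
{\bf Proof} {\em First step: reduction to a Young diagram.} At a symmetric tensor with image $I$, the tangent space to
the manifold of tensors of the same rank is $I\cdot U$. So it is enough to bound
$$F(I):=\dim(\cS\cap I\cdot U)$$
for all $I$ of dimension $s$ which fit in $n'\times k'$. The function $F$ is $G$-invariant and upper semicontinuous on
the Grassmannian.

We may take $f$ and $g$ surjective. After acting by $G$, they are the projections onto the first coordinates. Multiplying
the other coordinates of $\R^n$ and $\R^k$ by a factor tending to $0$, we deform $I$ to a subspace
$I_0\subset\R^{n'}\otimes\R^{k'}$ with $F(I_0)\geq F(I)$.

Now complexify. The $s$-dimensional subspaces of $\mathbb{C}^{n'}\otimes\mathbb{C}^{k'}$ for which $F\geq F(I)$ form a
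nonempty projective variety, invariant under pairs of upper triangular matrices. A connected solvable group acting on a
nonempty projective variety has a fixed point \cite[Theorem 10.4]{Borel}. A fixed subspace is spanned by the
$e_{\alpha i}$ with $i\leq\ell_\alpha$, where
$$k'\geq\ell_1\geq\dots\geq\ell_n\geq 0,\qquad\ell_\alpha=0\ \hbox{ for }\alpha>n',\qquad\sum_\alpha\ell_\alpha=s.$$
We may therefore assume that $I$ is of this form.

{\em Second step: counting.} The space $I\cdot U$ is spanned by monomials, and no monomial occurs in two of the elements
(\ref{basis}). So $F(I)$ is the number of these elements which lie in $I\cdot U$. For such an element we must have
$j\leq\ell_\alpha$ or $i\leq\ell_\beta$. Counting the pairs $i\leq j$ with this property, we get
\begin{align*}
2F(I)&\leq\sum_{\alpha\leq\beta}\big[\ell_\alpha(\ell_\alpha+1)+2\ell_\beta(k-\ell_\alpha)\big]\\
&=\sum_{\alpha\leq\beta}\big[k(\ell_\alpha+\ell_\beta)+\ell_\alpha-(\ell_\alpha-\ell_\beta)(k-\ell_\alpha)
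-\ell_\alpha\ell_\beta\big].
\end{align*}
The first two terms in the last bracket contribute at most $k(n+1)s+ns=(D+N)s$. We also have
$\sum_{\alpha\leq\beta}\ell_\alpha\ell_\beta\geq s^2/2$. For $\ell_\alpha>0$ set $t_\alpha:=\min(n',s/\ell_\alpha)$. Then
$$\sum_{\beta\geq\alpha}(\ell_\alpha-\ell_\beta)\geq\max\big\{(n-n')\ell_\alpha,\ n\ell_\alpha-s\big\}
=\ell_\alpha(n-t_\alpha).$$
Hence
$$2F(I)\leq(D+N)s-\sum_{\ell_\alpha>0}\ell_\alpha E_\alpha,\qquad\hbox{where}\quad
E_\alpha:=(k-\ell_\alpha)(n-t_\alpha)+\frac s2.$$
We claim that $E_\alpha\geq 2N+3+2N/s$.

If $s\leq 11$, we use $\ell_\alpha,t_\alpha\leq s$ and obtain $E_\alpha\geq D-Ns\geq 5N$, which is enough.

If $s\geq 12$, we use $s\geq t_\alpha\ell_\alpha$. The function $(k-\ell)(n-t)+t\ell/2$ is affine in each variable, so
its minimum on $[0,n']\times[0,k']$ is reached at a vertex. By (\ref{corners}) this gives
$E_\alpha\geq 9N/4\geq 2N+3+N/6$, and the claim is proved.

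It follows that $2F(I)\leq s(D-N-3)-2N\leq 2s(m-1)-2N$. \bbox

For a subspace $K\subset U$ let $c(K):=\dim(\cS\cap S^2K)$. This is the corank of the restriction map
$\cB\longrightarrow S^2K^\star$. Denote by $Gr_h$ the Grassmannian of $h$-planes in $U$, and set
\begin{align*}
\cG&:=\{K\in Gr_\kappa\ /\ K\hbox{ fits in }(n'-1)\times(k'-1)\hbox{ and }c(K)=0\},\\
\cZ&:=\{(K,B)\in\cG\times\cB\ /\ B(K,K)=0\},\\
\cZ'&:=\{(K,B)\in\cZ\ /\ B(w,K)=0\hbox{ for some }w\notin K\}.
\end{align*}
These sets are $G$-invariant, $\cG$ is open, and $\cZ$ is a vector bundle over $\cG$. In particular
$$\dim\cZ=\kappa m+\dim\cB-\binom{\kappa+1}{2}.$$

\begin{lemm}\label{l:codim}
Both $Gr_\kappa\setminus\cG\subset Gr_\kappa$ and $\cZ'\subset\cZ$ have codimension greater than $N$.
\end{lemm}
{\bf Proof} Let $h=\kappa$ or $\kappa+1$. Consider the pairs $(K,\R S)$, where $K\in Gr_h$ fits in $n'\times k'$ and
$0\neq S\in\cS\cap S^2K$. In such a pair $S\in\Sigma_s$ for some $s$, and $K$ contains the image of $S$. The latter is a
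condition of codimension $s(D-h)\geq s(m-1)$ on $K$. By Lemma \ref{l:rank}, the pairs form a set of dimension at most
$\dim Gr_h-N-1$. The fibre of this set over $K$ has dimension $c(K)-1$. Therefore, for $c\geq 1$,
\begin{equation}\label{corank}
{\rm codim}\,\{K\in Gr_h\ /\ K\hbox{ fits in }n'\times k',\ c(K)=c\}\geq N+c.
\end{equation}

If $K\in Gr_\kappa$ does not fit in $(n'-1)\times(k'-1)$, it meets nontrivially the kernel of the coordinate projection
onto $\R^{n'-1}\otimes\R^{k'-1}$. This condition has codimension $(n'-1)(k'-1)-\kappa+1$, which exceeds $N$ by
(\ref{numbers}). Together with (\ref{corank}), this proves the first assertion.

Next let $K\in\cG$ and let $K^+\supset K$ have dimension $\kappa+1$. Then $K^+$ fits in $n'\times k'$. Indeed, if
$f\otimes g$ is injective on $K$, its kernel in $K^+$ is at most a line, and we remove this line by adding one component
to $f$ and one to $g$.

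The manifold of all flags $K\subset K^+$ has dimension $\kappa m+m-1$ and fibres over $Gr_{\kappa+1}$. By
(\ref{corank}), for each $c\geq 0$ the flags with $K\in\cG$ and $c(K^+)=c$ form a set of dimension at most
$\kappa m+m-1-c$. For such a flag, the equation $B(K,K^+)=0$ imposes
$$\dim(K\cdot K^+)-\dim(\cS\cap K\cdot K^+)\geq\binom{\kappa+1}{2}+\kappa-c$$
independent linear conditions on $B\in\cB$. Every point of $\cZ'$ arises in this way, with $K^+=K+\R w$. Hence
$$\dim\cZ'\leq\kappa m+m-1+\dim\cB-\binom{\kappa+1}{2}-\kappa=\dim\cZ-(\kappa-m+1),$$
and we conclude by (\ref{numbers}). \bbox

\subsection{The existence theorem}

\begin{theo}\label{t:main}
Assume that $nk\geq 16(n+k)$. Then every Lagrangian $L$ on every fibred manifold $\cN\longrightarrow\cX$ has a complete
branch. Consequently there is a function $\cH$ on an open subset $\cO$ of $\Lambda^nT^\star\cN$ with the following two
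properties.
\begin{itemize}
\item A section of $\cO$ solves the Hamilton equations if and only if ${\bf d}a=\{\cH\omega,a\}$ for all
$a\in\mathfrak{P}^{r-1}$, $1\leq r\leq n$.
\item The projections of these sections to $\cN$ are exactly the solutions of the Euler--Lagrange equations of $L$.
\end{itemize}
\end{theo}
{\bf Proof} By Theorems \ref{t:dyn} and \ref{t:all}, it is enough to construct a nondegenerate section of $\cB^2$. The
bundle $U=T^\star\otimes V$ has structure group $G$, so each of the $G$-spaces of the previous subsection defines an
associated bundle over $\cN$.

The non surjective linear maps $\R^D\longrightarrow\R^m$ have codimension $\kappa+1>N$. By general position there is a
surjective bundle map $U\longrightarrow\cN\times\R^m$. Its kernel is a section of the bundle with fibre $Gr_\kappa$. By
Lemma \ref{l:codim} and general position, we can perturb it into a section $K_0$ of the bundle with fibre $\cG$. Then
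$(K_0,0)$ is a section of the bundle with fibre $\cZ$. For the same reason, we can perturb it into a section $(K,B)$
which avoids $\cZ'$.

At each point, $B$ vanishes on $K\times K$ and induces an injective map $U/K\longrightarrow K^\star$. So the kernel of
$B$ is contained in $K$, and it equals the kernel of the transposed map $K\longrightarrow(U/K)^\star$, which is onto.
Thus $\ker B$ is a subbundle of $K$, of constant rank $\kappa-m$.

Since $c(K)=0$, the bundle map $\cB^2\longrightarrow S^2K^\star$ is onto. Hence there is a section $B'$ of $\cB^2$ which
is positive definite on $K$, and in particular on $\ker B$. By $(*)$, the section $B_0:=B+\varepsilon B'$ is everywhere
nondegenerate if the positive function $\varepsilon$ on $\cN$ is small enough. \bbox

\subsection{An obstruction}

Theorem \ref{t:main} does not extend to all $n,k\geq 3$, although by Theorem \ref{t:local} there is no local obstruction
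in that range.

\begin{prop}\label{p:obstruction}
Let $h\geq 5$ with $h\equiv 1\pmod 4$. Let $\cX=\R P^h\times\R^2$, which is orientable, and let $\cN=\cX\times\R^3$ and
$L=0$. Then no map $u:\cX\longrightarrow\R^3$ lifts to the domain of a branch, although all such maps solve the
Euler--Lagrange equations. Hence the constant $16$ in Theorem \ref{t:main} cannot be replaced by a number less than $3$.
\end{prop}
{\bf Proof} By Lemma \ref{l:branch}a, a lift would give an everywhere nondegenerate null form $B$ on
$T^\star\cX\otimes\R^3$. Let $\lambda$ and $\lambda'$ be the tautological line bundles over $P(T^\star\cX)$ and $\R P^2$.
Set
$$Q:=\lambda\otimes(T^\star\cX/\lambda),\qquad Q':=\lambda'\otimes(\R^3/\lambda').$$
Their ranks are $r:=h+1$ and $2$. For $\xi\in\lambda$ and $\eta\in\lambda'$, the number
$B(\xi\otimes\eta,\xi'\otimes\eta')$ is zero as soon as $\xi'\in\lambda$ or $\eta'\in\lambda'$. So $B$ defines a section
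of $(Q\otimes Q')^\star$ over $P(T^\star\cX)\times\R P^2$. This section vanishes nowhere, because $B$ is nondegenerate.
The top Stiefel--Whitney class of $Q\otimes Q'$ must therefore be zero.

We compute this class with the splitting principle \cite{Husemoller}. We have $w(Q')=1+x+x^2$, where $x=w_1(\lambda')$.
If $t_1,\dots,t_r$ are the formal roots of $Q$, the class is $\prod_i(t_i^2+xt_i+x^2)$. Its coefficient of $x^2$ is
$w_{r-1}(Q)^2+w_r(Q)w_{r-2}(Q)$.

The bundle $T^\star\cX$ is the sum of a trivial line and of $r$ copies of the tautological line bundle of $\R P^h$. Let
$a$ be the first Stiefel--Whitney class of the latter, and let $y:=w_1(\lambda)$ and $z:=y+a$. Then
$w(Q)=(1+z)^r(1+y)$. The cohomology of $P(T^\star\cX)$ is a free module over $\mathbb{F}_2[a]/(a^{h+1})$ with basis
$1,z,\dots,z^r$, and $yz^r=0$, that is $z^{r+1}=az^r$. Since $r\equiv 2\pmod 4$,
$$w_r(Q)=z^r,\qquad w_{r-1}(Q)=yz^{r-2},\qquad w_{r-2}(Q)=z^{r-2}.$$
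As $2r-4\geq r$, the coefficient of $x^2$ is $z^{2r-2}=a^{h-1}z^r\neq 0$. This is a contradiction.

Finally $nk/(n+k)=3(h+2)/(h+5)$ tends to $3$ as $h\longrightarrow\infty$. \bbox

\section{Auxiliary fields}

Both the local and the global obstructions disappear if we enlarge the configuration space by fields which vanish on every
solution. Recall that a Lagrangian is {\em hyperregular} if $v\longmapsto\partial L/\partial v$ is a diffeomorphism from
$\cJ_q$ onto $U_q^\star$ for every $q$. Adding a null Lagrangian in order to regularize is the device used in \cite{KS}.
Here we choose it so that it pairs the velocities of the given fields with those of new ones. The Legendre map then
becomes triangular, and this lets us handle arbitrary nonlinearities.

\begin{theo}\label{t:aux}
Let $n\geq 2$ and let $\cN\longrightarrow\cX$ be any fibred manifold. There are a Euclidean vector bundle
$\widetilde\cN\longrightarrow\cN$, with fibre variable $s$, and an $(n-1)$-form $\zeta$ on $\widetilde\cN$ with the
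following property. For every Lagrangian $L$ on $\cN$, the Lagrangian
$$\widetilde L(q,s,\widetilde v):=L(q,v)+\frac12|s|^2+\langle d\zeta,\widetilde v\rangle$$
on $\widetilde\cN\longrightarrow\cX$ is hyperregular and has a complete branch. Here $v$ is the projection of the jet
$\widetilde v$. The critical points of $\widetilde L$ are exactly the sections $(u,0)$, where $u$ is a critical point of
$L$.
\end{theo}
{\bf Proof} The bundle ${\rm Hom}(V,T)$ is generated by finitely many sections, say $j$. Together they embed $V$ in
$T^{\oplus j}$. Let $F$ be a complement, and let $\cN'$ be the total space of $F$. The vertical bundle of
$\cN'\longrightarrow\cX$ is isomorphic to the pull-back of $V\oplus F\simeq T^{\oplus j}$. Extending this isomorphism to
$T\cN'$, we obtain $T$-valued $1$-forms $\phi_1,\dots,\phi_j$ on $\cN'$. If $v'$ is a jet of a section of $\cN'$, then
$\phi_c(v'):=\phi_c\circ v'$ is an $n\times n$ matrix. At each point of $\cN'$, the map
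$v'\longmapsto(\phi_1(v'),\dots,\phi_j(v'))$ is an affine bijection.

Let $\widetilde\cN$ be the total space of $F\oplus T^{\oplus j}$, with fibre variable $s=(f,s_1,\dots,s_j)$. With
$\omega_{\alpha\beta}:=\omega(\partial_\alpha,\partial_\beta,\dots)$, we define
$$\zeta:=\sum_c\sum_{\alpha,\beta}s_c^\alpha\,\phi_c^\beta\wedge\omega_{\alpha\beta}.$$
This form does not depend on the coordinates. Write $\widetilde v=(v',w)$, where $w_c$ stands for the matrix
$(\partial s_c^\alpha/\partial x^\beta)$. From
$dx^\gamma\wedge dx^\delta\wedge\omega_{\alpha\beta}
=(\delta^\gamma_\alpha\delta^\delta_\beta-\delta^\gamma_\beta\delta^\delta_\alpha)\,\omega$ we get
$$\widetilde L=\sum_c\big(\tr w_c\,\tr\phi_c(v')-\tr(w_c\,\phi_c(v'))\big)+L'(q,s,v'),$$
where $L'$ does not depend on $w$. The form (\ref{trace}) is nondegenerate for $n\geq 2$. So the sum can be written
$w\cdot P(v')$, where $P$ is an affine bijection. If $P_0$ is its linear part, the Legendre map is
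$$(v',w)\longmapsto\Big(\frac{\partial L'}{\partial v'}(q,s,v')+{}^tP_0\,w,\ P(v')\Big).$$
The second component determines $v'$, and the first then determines $w$. This map is thus a diffeomorphism, and
$\widetilde L$ is hyperregular. Lemma \ref{l:branch}b, applied with $\rho=0$, gives a complete branch.

By Stokes' theorem, the term $d\zeta$ does not contribute to the Euler--Lagrange equations. Variations along the fibres
of $\widetilde\cN\longrightarrow\cN$ therefore give $s=0$. At $s=0$ the first variation of $\frac12|s|^2$ vanishes, and
the Euler--Lagrange equations of $L$ remain. \bbox

\begin{rema}
The assumption $n\geq 2$ is necessary. For $n=1$, a solution of a hyperregular problem is determined by its first jet at
one point, whereas every curve is a solution for $L=0$.
\end{rema}

\section{Examples}

The first example explains why we work with branches. The other two show that Theorem \ref{t:all} covers many situations
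outside the range of Theorem \ref{t:main}, with no auxiliary fields.

\subsection{Scalar fields}\label{s:scalar}

Let $\cN=\cX\times\cY$, where $\cX$ and $\cY$ are parallelizable and $(n,k)$ is not exceptional. By Lemma \ref{l:null}
and Theorem \ref{t:all}, every Lagrangian has a complete branch.

Take in particular $\cX=\cY=\R^3$ and $L=\frac12|v|^2$. We claim that the generalized Legendre condition of \cite{HK},
with its requirement of a unique critical point, holds on no nonempty open subset of $\cM$.

Suppose that the coefficient of $\det v$ in $p$ is not zero. A translation of $v$ removes the $2\times 2$ minors. After a
rescaling, and up to constants, $W$ becomes
$$\det w-\frac12|w|^2-\tr({}^tPw).$$
When the other momenta are fixed, $P$ is an affine bijective function of the coefficients of the $1\times 1$ minors.
Using $SO(3)\times SO(3)$ we make $P$ diagonal. Then ${\rm diag}(a,b,c)$ is a critical point if and only if
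$$g(a,b,c):=(bc-a,\ ca-b,\ ab-c)$$
equals the diagonal of $P$.

The map $g$ is proper. Indeed, suppose that $g$ stays bounded and that, say, $|a|\longrightarrow\infty$. Then
$(a^2-1)b=ag_3+g_2$ shows that $b\longrightarrow 0$. Likewise $c\longrightarrow 0$, so $g_1$ is unbounded, a
contradiction. The zeros of $g$ are the origin, where the Jacobian is $-1$, and the four points $(\pm1,\pm1,\pm1)$ with
$abc=1$, where it is $4$. So $g$ has degree $3$. By Sard's theorem, $W$ has at least three critical points for a dense
set of values of $p$.

\subsection{Gauge fields}

Let $\cN$ be the bundle of connections of a principal bundle over any $\cX$ of dimension $n\geq 2$. With the help of a
Riemannian metric we have $V\simeq T\otimes E$, where $E$ is the adjoint bundle. The tensor product of the form
(\ref{trace}) with a Euclidean metric on $E$ is a nondegenerate null form. So every first order Lagrangian for
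connections has a complete branch, whatever the topology of the bundle. This includes the Maxwell and Yang--Mills
Lagrangians and their nonlinear deformations. In contrast with the treatment of electromagnetism in
\cite[Section 5.3]{HK}, the momenta range over an open set and satisfy no primary constraint.

\subsection{Four-dimensional space-times}

Let $n=4$, and let $\cN$ be connected, with the homotopy type of a CW complex of dimension $e$. We claim that every
Lagrangian has a complete branch if $k\geq 7e+6$. This applies to every vector or affine bundle of rank $k\geq 34$ over
an oriented four-manifold.

Let $\Lambda:=\Lambda^2_+T$. The spin $\frac12$ form of Lemma \ref{l:null}, with its two factors exchanged, is invariant
under $SO(4)$. So it defines a nondegenerate null form on $T^\star\otimes\Lambda$. As in the previous example, it is
therefore enough to find vector bundles $E$ and $E'$ such that
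$$V\simeq(T\otimes E)\oplus(\Lambda\otimes E').$$
We use three standard facts about real vector bundles over such a complex \cite{Husemoller}. Classes of rank one in
$KO(\cN)$ are invertible. Classes of rank at least $e$ are represented by bundles. Stably isomorphic bundles of rank
greater than $e$ are isomorphic.

Write $k=4r+3r'$ with $r,r'\geq e$, and let $j:=r+r'$ and $\chi:=[V]\,([T]-[\Lambda])^{-1}$. Then
$$[V]=[T]\,(\chi-j[\Lambda])+[\Lambda]\,(j[T]-\chi).$$
The two classes in parentheses have ranks $r$ and $r'$, so they provide $E$ and $E'$.

\section{Conclusion}

The Hamilton equations and the $\mathfrak{p}$-bracket dynamics of \cite{HK} need no assumption on the Lagrangian. This
holds locally whenever $(n,k)$ is not exceptional, globally whenever $nk\geq 16(n+k)$, and, with auxiliary fields,
whenever $n\geq 2$. Two questions remain open. The best constant in Theorem \ref{t:main} lies between $3$ and $16$, and
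below our threshold the criterion of Theorem \ref{t:all} has to be checked case by case. Also, the branches that we
construct depend on choices, and we do not know when they can be made invariant under a given group of gauge symmetries.

\end{document}
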